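\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}

\title{A short self-contained proof of the\\ forbidden-distance theorem for binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $t\ge3$ and $n\ge(t+1)^2$, Jiang and Yang determined the maximum size of a binary code of length $n$ in which no two words agree in exactly $t-1$ coordinates. Their proof uses a component decomposition, Harper's isoperimetric theorem and Kleitman's diameter theorem. We prove the same theorem from first principles, by one short induction and one double count. The equality case of the induction also gives their classification of the extremal codes, without Frankl's uniqueness theorem.
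\end{abstract}

\section{Introduction}

Let $Q_n=\{0,1\}^n$, with Hamming distance $\dist$. A code $F\subseteq Q_n$ \emph{avoids} $d$ if no two of its words are at distance $d$. Let $E_0$ and $E_1$ be the sets of words of even and of odd weight, and put
\[
 V_j=\sum_{i=0}^{j}\binom{n-1}{i}.
\]
For $c\in Q_{n-1}$, let $B_r(c)\subseteq Q_{n-1}$ be the Hamming ball of radius $r$ about $c$. Let $B^\eps_r(c)$ be the set of words of $E_\eps$ whose first $n-1$ coordinates form a word of $B_r(c)$. Deleting the last coordinate is a bijection $E_\eps\to Q_{n-1}$, so $|B_r^\eps(c)|=V_r$.

We prove the following results of Jiang and Yang \cite[Theorems 1.1 and 1.2]{JY}. In both,
\[
 t\ge3,\qquad n\ge(t+1)^2,\qquad d=n-t+1.
\]

\begin{theorem}\label{thm:main}
The maximum size of a code in $Q_n$ avoiding $d$ is $2^{n-1}$ if $d$ is odd, and $2V_r$ if $d=2r+2$ is even.
\end{theorem}

\begin{theorem}\label{thm:eq}
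If $d=2r+2$, the codes of maximum size avoiding $d$ are exactly the sets $B_r^0(c_0)\cup B_r^1(c_1)$ with $c_0,c_1\in Q_{n-1}$.
\end{theorem}

\paragraph{Previous work.}
Kleitman \cite{Kl} found the maximum size of a binary code avoiding \emph{all} distances $\ge d$, and Frankl \cite{Fr} characterized the extremal codes. Keevash, Lifshitz, Long and Minzer \cite{KLLM} solved the single-distance problem over alphabets of size at least $3$, for $n$ large in terms of $t$, and left the binary case open.

To my knowledge, the only earlier proof of Theorems \ref{thm:main} and \ref{thm:eq} is that of \cite{JY}. It passes to a problem with two forbidden distances, decomposes the code into the components of an auxiliary graph, and analyses distances within and between components. It uses Kleitman's theorem, Frankl's theorem, and an expansion estimate from another paper whose proof rests on Harper's theorem \cite{Ha}.

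\paragraph{What is new.}
The proof below covers the same range and uses none of these results. There are three changes.
\begin{enumerate}
\item The two-distance problem and the components are not needed. The words that have a partner at distance greater than $d$ are handled all at once by a double count, with no isoperimetry.
\item Harper's theorem, the expansion estimate and Kleitman's theorem are replaced by Lemma \ref{lem:iso}. This lemma is stated for an \emph{arbitrary} function $g:\mathbb Z\to[0,1]$. Such functions are closed under shifting and averaging, so the lemma follows by a direct induction, with no compressions or binomial estimates.
\item Frankl's theorem is replaced by reading off the equality case of that induction.
\end{enumerate}

\paragraph{What is borrowed.}
From \cite{JY} I keep the odd case, the construction, the parity split, the partition $F=S\cup P$ (defined there through components), the packing of three disjoint neighbourhoods, and the estimate $2^{n-1}\le(t+1)V_r$. Lemma \ref{lem:iso} is a fractional form of Harper's inequality, in the spirit of Bollob\'as and Leader \cite{BL}, and the uniqueness of balls in Harper's inequality is known \cite{KL,Ra}. The contribution there is the formulation and its short proof. Bounding a set of small diameter by expanding its antipodal image is classical (see \cite{AK}). The double count is Sperner's shadow count, with a centre that varies from word to word.

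\section{A neighbourhood inequality}

Call $X\subseteq Q_n$ \emph{pure} if it lies in $E_0$ or in $E_1$. Let $N(X)$ be the set of words at distance exactly $1$ from some word of $X$, and let $N^h$ be the $h$-fold iterate of $N$. If $X\subseteq E_\eps$, then $N(X)\subseteq E_{1-\eps}$. For $g:\mathbb Z\to[0,1]$ put
\[
 \sigma_n(g)=\sum_{i=0}^{n-1}\binom{n-1}{i}g(i),\qquad
 g^+(i)=g(i-1),\qquad g^-(i)=g(i+1).
\]
One may think of $g$ as the radial profile of a ball, of $\sigma_n(g)$ as its volume, and of $g^+$ as the ball with radius larger by one.

\begin{lemma}\label{lem:iso}
Let $n\ge1$, let $X\subseteq Q_n$ be nonempty and pure, and let $g:\mathbb Z\to[0,1]$. If $|X|\ge\sigma_n(g)$, then $|N(X)|\ge\sigma_n(g^+)$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ we have $|N(X)|=1\ge g(-1)$.

For $n\ge2$, split $X$ along any coordinate into slices $X_0,X_1\subseteq Q_{n-1}$, where by symmetry $|X_0|\ge|X_1|$. Both are pure, and the slices of $N(X)$ are $N(X_0)\cup X_1$ and $N(X_1)\cup X_0$. Write $\sigma=\sigma_{n-1}$. By Pascal's rule, we are given $|X_0|+|X_1|\ge\sigma(g)+\sigma(g^-)$ and must show $|N(X)|\ge\sigma(g^+)+\sigma(g)$.

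\emph{Case 1: $|X_0|\ge\sigma(g)$.} By induction,
\begin{equation}\label{eq:case1}
 |N(X)|\ge|N(X_0)|+|X_0|\ge\sigma(g^+)+\sigma(g).
\end{equation}

\emph{Case 2: $|X_0|<\sigma(g)$.} Then $\sigma(g^-)<|X_1|\le|X_0|<\sigma(g)$, so both slices are nonempty. Put
\[
 g_0=\lambda g+(1-\lambda)g^-,\qquad g_1=(1-\lambda)g+\lambda g^-,
\]
with $0<\lambda<1$ chosen so that $\sigma(g_0)=|X_0|$. Since $g_0+g_1=g+g^-$, we have $|X_1|\ge\sigma(g_1)$. By induction,
\begin{equation}\label{eq:case2}
 |N(X)|\ge|N(X_0)|+|N(X_1)|\ge\sigma(g_0^+)+\sigma(g_1^+)=\sigma(g^+)+\sigma(g),
\end{equation}
as required.
\end{proof}

Take $g(i)=\theta$ for $i\le j$ and $g(i)=0$ for $i>j$, and apply the lemma $h$ times. For pure $X$, integers $j,h\ge0$ and $0\le\theta\le1$, we get
\begin{equation}\label{eq:grow}
 |X|\ge\theta V_j\quad\Longrightarrow\quad |N^h(X)|\ge\theta V_{j+h}.
\end{equation}
This also holds for empty $X$, since then the hypothesis forces $\theta=0$.

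\section{Proof of Theorem \ref{thm:main}}

If $d$ is odd, then $E_0$ avoids $d$. Conversely, fix a word $v$ of weight $d$. A code $F$ avoiding $d$ is disjoint from its translate $F+v$ modulo $2$, so $|F|\le2^{n-1}$.

Now let $d=2r+2$. Words of opposite parity are at odd distance, so a code avoids $d$ if and only if its even part and its odd part both do. Each $B_r^\eps(c)$ avoids $d$, since its diameter is at most $2r+1$. It remains to show that \emph{a code $F\subseteq E_\eps$ avoiding $d$ has at most $V_r$ words}. As $n-1=2r+t$, the symmetry of the binomial coefficients gives
\begin{equation}\label{eq:sym}
 V_r+V_{r+t-1}=V_{r+1}+V_{r+t-2}=2^{n-1}.
\end{equation}

For $z\in Q_n$ let $T(z)=\{y\in F:\dist(z,y)>d\}$, and put
\[
 S=\{x\in F:T(x)=\varnothing\},\qquad P=F\setminus S.
\]
Every distance in $F$ is even, and hence differs from $d$ by at least $2$. Therefore
\begin{equation}\label{eq:T}
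 T(z)=T(x)\qquad\text{whenever $x\in F$ and $\dist(x,z)=1$.}
\end{equation}

\paragraph{Step 1: $N(P)$ is large.}
When $T(z)\ne\varnothing$, let $y(z)$ be its lexicographically first word. From each $x\in P$, draw an arrow to every neighbour of $x$ that is closer to $y(x)$. At least $d+2$ arrows leave $x$. If an arrow goes from $x$ to $z$, then $y(x)=y(z)$ by \eqref{eq:T}, so $x$ is obtained from $z$ by flipping a coordinate in which $z$ agrees with $y(z)$. Thus at most $n-(d+1)=t-2$ arrows enter $z$, and
\begin{equation}\label{eq:lower}
 |N(P)|\ge\frac{d+2}{t-2}\,|P|.
\end{equation}

\paragraph{Step 2: $S$ leaves little room for $N(P)$.}
Let $\bar S$ be the set of antipodes (bitwise complements) of the words of $S$. Every word of $N^h(\bar S)$ is at distance at least $n-h$ from some word of $S$.

All distances in $S$ are less than $d=n-t+1$, so $S$ and $N^{t-1}(\bar S)$ are disjoint subsets of $E_\eps$. If $|S|>V_r$, their sizes would add up to more than $2^{n-1}$, by \eqref{eq:grow} and \eqref{eq:sym}. Hence $|S|=\theta V_r$ with $0\le\theta\le1$.

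The subsets $N(S)$, $N(P)$ and $N^{t-2}(\bar S)$ of $E_{1-\eps}$ are pairwise disjoint, because $T$ tells them apart:
\begin{itemize}
\item on $N(S)$, the set $T(z)$ is empty, by \eqref{eq:T};
\item on $N(P)$, it is a nonempty subset of $P$, by \eqref{eq:T} and the symmetry of distance;
\item on $N^{t-2}(\bar S)$, it meets $S$, since $n-(t-2)>d$.
\end{itemize}
So \eqref{eq:grow} and \eqref{eq:sym} give
\begin{equation}\label{eq:upper}
 \begin{aligned}
 |N(P)|&\le2^{n-1}-|N(S)|-|N^{t-2}(\bar S)|\\
       &\le2^{n-1}-\theta V_{r+1}-\theta V_{r+t-2}=(1-\theta)2^{n-1}.
 \end{aligned}
\end{equation}

\paragraph{Step 3: arithmetic.}
We now use $n\ge(t+1)^2$. With $m=\lfloor n/2\rfloor$,
\[
 \max_i\frac{\binom{n-1}{i}}{2^{n-1}}=\frac{\binom{2m}{m}}{4^m}
 =\prod_{i=1}^m\frac{2i-1}{2i}
 \le\prod_{i=1}^m\sqrt{\frac{2i-1}{2i+1}}
 =\frac1{\sqrt{2m+1}}\le\frac1{t+1}.
\]
By \eqref{eq:sym}, $2^{n-1}-2V_r=V_{r+t-1}-V_r\le\frac{t-1}{t+1}2^{n-1}$, that is, $2^{n-1}\le(t+1)V_r$. Also $d+2\ge t^2+t+4>(t+3)(t-2)$. Hence \eqref{eq:lower} and \eqref{eq:upper} give
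\begin{equation}\label{eq:final}
 (t+3)|P|\le|N(P)|\le(1-\theta)(t+1)V_r=(t+1)\bigl(V_r-|S|\bigr).
\end{equation}
Therefore $|F|=|S|+|P|\le V_r$. \qed

\section{Proof of Theorem \ref{thm:eq}}

Call a pair $(X,g)$ as in Lemma \ref{lem:iso} \emph{tight} if $|X|=\sigma_n(g)$ and $|N(X)|=\sigma_n(g^+)$.

\begin{lemma}\label{lem:tight}
If $(X,g)$ is tight, then $g(0),\dots,g(n-1)\in\{0,1\}$. If also $n\ge2$, then along every coordinate the smaller slice of $X$ has size $\sigma_{n-1}(g^-)$.
\end{lemma}

\begin{proof}
For $n=1$ we have $g(0)=|X|=1$. For $n\ge2$, follow the proof of Lemma \ref{lem:iso} along any given coordinate. Equality holds throughout \eqref{eq:case1} or \eqref{eq:case2}, whichever applies.

In Case 2, the pair $(X_0,g_0)$ is then tight. By induction, $\lambda g(i)+(1-\lambda)g(i+1)\in\{0,1\}$ for $0\le i\le n-2$. Since $0<\lambda<1$ and $g$ takes values in $[0,1]$, this forces $g(i)=g(i+1)$ for these $i$. That contradicts $\sigma(g^-)<\sigma(g)$.

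So Case 1 applies and $(X_0,g)$ is tight. Hence $|X_1|=|X|-\sigma(g)=\sigma(g^-)$. By induction $g(0),\dots,g(n-2)\in\{0,1\}$, and $g(n-1)$ is then an integer because $\sigma_n(g)=|X|$ is one.
\end{proof}

By the parity split, it suffices to show that a code $F\subseteq E_\eps$ of size $V_r$ avoiding $d$ is some $B_r^\eps(c)$. For such a code $V_r-|S|=|P|$, so \eqref{eq:final} forces $P=\varnothing$. Thus $S=F$ and $\theta=1$, and equality holds throughout \eqref{eq:upper}. In particular $|N(F)|=V_{r+1}$, so $(F,g)$ is tight when $g$ is the indicator function of $\{i\in\mathbb Z:i\le r\}$.

Delete the last coordinate from $F$ to get $A\subseteq Q_{n-1}$, and let $c$ be a coordinatewise majority word of $A$. By Lemma \ref{lem:tight}, in each coordinate exactly $\sum_{i=0}^{r-1}\binom{n-2}{i}$ words of $A$ differ from $c$. The same is true of $B_r(c)$, so
\[
 \sum_{x\in A}\dist(x,c)=\sum_{x\in B_r(c)}\dist(x,c).
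\]
Among sets of $V_r$ words of $Q_{n-1}$, the ball $B_r(c)$ is the unique one with least total distance to $c$. Hence $A=B_r(c)$ and $F=B_r^\eps(c)$. \qed

\end{document}
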